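\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
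\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Cellular motivic spectra at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$. If $[k:k^p]\leq p^{2p-2}$, we show that the symmetric monoidal category of $p$-complete cellular motivic spectra over $k$ is obtained from the one over $\F_p$ by extending scalars to the Milnor $K$-theory ring of $k$. For $p=2$ this description fails for every other field. There is a similar description over smooth varieties of dimension less than $p$, which fails for $\PP^p$. As an application, the $p$-adic $K$-theory of a field in the above range is a formal $\mathbb E_\infty$-ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hopkins--Morel equivalence $\MGL/(a_1,a_2,\dotsc)\simeq H\Z$ places motivic cohomology among the spectra that can be built out of spheres. Hoyois proved it after inverting the characteristic exponent of the base field (\cite{Hoyois}), and Bachmann and Hopkins have recently removed this restriction (\cite{BH}). They deduce that, over a field $k$ of characteristic $p$,
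\begin{equation*}\label{eqn:intro}\tag{$*$}
\pi_{**}\one^\wedge_p\cong \Ext_{\BP_*\BP}(\BP_*,\BP_*)\otimes_{\Z[\eta]}K^{MW}_*(k)^\wedge_p.
\end{equation*}
The first factor accounts for the prime field and the second for everything that depends on $k$. This paper asks whether such a separation holds for the whole cellular category, including all Toda brackets and the smash product.

Write $\C(S)$ for the $\infty$-category of $p$-complete cellular spectra over an $\F_p$-scheme $S$, and $A_S$ for the graded $\mathbb E_\infty$-algebra of $p$-adic motivic cochains of $S$. If $S=\Spec k$, then $A_S$ is just the completed Milnor $K$-theory ring of $k$. We will construct a symmetric monoidal functor $c$ from graded complexes to $\C(\F_p)$, and the question is whether there is an equivalence
\begin{equation*}\label{eqn:split}\tag{$**$}
\C(S)\simeq\Mod_{cA_S}(\C(\F_p))
\end{equation*}
of symmetric monoidal $\infty$-categories under $\C(\F_p)$. We prove the following.
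\begin{itemize}
\item The equivalence~\eqref{eqn:split} holds for every field with $[k:k^p]\leq p^{2p-2}$ (Theorem~\ref{thm:fields}).
\item If $p=2$, it holds for a field $k$ if and only if $[k:k^2]\leq 4$. For all other fields the two sides are not even abstractly equivalent as symmetric monoidal categories (Theorem~\ref{thm:two}).
\item It holds for every connected smooth variety of dimension less than $p$ over a perfect field, and it fails for $\PP^p$ (Theorem~\ref{thm:varieties} and Proposition~\ref{prop:projective}).
\end{itemize}

These results are more modest than the Hopkins--Morel equivalence, on which they depend. They concern only cellular spectra. In particular, we do not settle the more important question of whether smooth varieties in characteristic $p$ are dualizable without inverting $p$. We also do not know whether the bound $2p-2$ is optimal when $p$ is odd.

The closest earlier result is~\eqref{eqn:intro}. Away from the characteristic, Bachmann, Burklund, and Xu study how the cellular category depends on the field, in terms of its Galois group (\cite{BBX}). The idea that $p$-adic motivic homotopy theory in characteristic $p$ resembles the algebraic ``special fiber'' of Gheorghe, Wang, and Xu (\cite{GWX}) is a guiding principle of \cite{BH}. The theorem on varieties of dimension less than $p$ is a sparseness argument of a familiar kind, comparable to the decompositions of de Rham cohomology and Hochschild homology in small dimensions (see \cite{DI,ABM}). The main points here are the larger range for fields and its optimality at the prime $2$.

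\subsection*{Outline of the proof}
The category $\C(S)$ consists of the modules over a commutative algebra $R_S$ in $\C(\F_p)$, and we must compare $R_S$ with $cA_S$. Let $p^r$ be the degree of the function field of $S$ over its $p$th powers.
\begin{enumerate}
\item By~\eqref{eqn:intro}, $R_S$ has no homotopy below weight $-r$. Motivic homology detects equivalences between such objects, so it is enough to lift the motivic cochains of $S$ multiplicatively to stable cohomotopy.
\item The sphere and $H\Z$ first differ in weight $p-1$, by the class $\alpha_1$. This gives the lift when $r<p$.
\item If $S$ is a field and $r\leq 2p-2$, obstructions can only come from Milnor $K$-groups of degree $n<p$. There the symmetric groups have no $p$-torsion, and the cells of $A_S$ have too small a dimension to support an obstruction.
\item If $p=2$, then~\eqref{eqn:split} makes the Witt ring isomorphic to its associated graded ring. The Cartier operator shows that this forces all symbols of length three to vanish mod $2$.
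\end{enumerate}

\section{Preliminaries}

Fix a prime $p$. By a \emph{base} we mean either the spectrum of a field of characteristic $p$, or a connected smooth separated scheme of finite type over a perfect field of characteristic $p$. The \emph{rank} of a base with function field $k$ is the number $r\leq\infty$ such that $[k:k^p]=p^r$. In the second case it is the dimension.

All categories are $\infty$-categories, and commutative algebras are $\mathbb E_\infty$-algebras. \emph{Motivic spectra and complexes, as well as their colimits and tensor products, are implicitly $p$-completed.} For a base $S$, let $\C(S)$ be the localizing subcategory of $\SH(S)^\wedge_p$ generated by the spheres $S^{a,w}$. It is presentably symmetric monoidal, and the objects $S^{a,w}/p$ are compact generators. We abbreviate $\C(\F_p)$ to $\C$.

\subsection{Known computations}\label{sub:inputs}

For a field $k$ of characteristic $p$, let $K_n(k)$ be the $p$-completion of the Milnor $K$-group $K^M_n(k)$. Geisser and Levine (\cite{GL}) prove that $H^j(k,\Z/p^m(n))$ is zero for $j\neq n$ and is $K_n^M(k)/p^m$ for $j=n$. Hence
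\begin{equation}\label{eqn:GL}
\RG(k,\Z(n))^\wedge_p\simeq K_n(k)[-n].
\end{equation}
The module $K_n(k)$ is torsion-free, because its derived reduction mod $p$ is discrete. It is therefore the completion of a free $\Z_p$-module. By the theorem of Bloch, Gabber, and Kato (\cite[Theorem 2.1]{BK}), $\dlog\colon K_n^M(k)/p\to\Omega^n_k$ is injective. Thus $K_n(k)=0$ if $n$ exceeds the rank of $k$.

Put $\Ext^{s,t}=\Ext^{s,t}_{\BP_*\BP}(\BP_*,\BP_*)\otimes\Z_p$. We need the following standard facts (\cite[Chapters 4 and 5]{Ravenel}). The group $\Ext^{s,2w}$ vanishes unless $w$ is a nonnegative multiple of $p-1$. If $s=0$ or $w=0$, it vanishes except for $\Ext^{0,0}=\Z_p$. If $w=p-1$, it vanishes except for $\Ext^{1,2p-2}=\Z/p\cdot\alpha_1$. If $p=2$, then $\Ext^{s,2w}=0$ for $s>w$, and $\Ext^{w,2w}=\Z/2\cdot\alpha_1^w$ for $w\geq 1$.

\begin{theorem}[Bachmann--Hopkins, {\cite[\S1.2]{BH}}]\label{thm:BH}
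Let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item Over $k$, we have $\MGL/(a_1,a_2,\dotsc)\simeq H\Z$. In particular, $H\Z$ is cellular.
\item The isomorphism~\eqref{eqn:intro} holds, with $\Ext^{s,2w}$ in bidegree $(2w-s,w)$ and $K_n^{MW}(k)$ in bidegree $(-n,-n)$.
\item $\pi_{**}\MGL^\wedge_p\cong K_*(k)\otimes L$, where $L$ is the Lazard ring.
\end{enumerate}
\end{theorem}

We use part (2) only through the next corollary.

\begin{corollary}\label{cor:stems}
\leavevmode
\begin{enumerate}
\item Over $\F_p$, we have $\pi_{2w-s,w}\one\cong\Ext^{s,2w}$.
\item Over a field $k$ of finite rank $r$, we have $\pi_{a,w}\one=0$ for $w<-r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ring $K_*^{MW}(\F_p)^\wedge_p$ is $\Z_p$ if $p$ is odd and $\Z_2[\eta]/(2\eta)$ if $p=2$. This gives (1). For (2), it suffices to check that $K_n^{MW}(k)$ is uniquely $p$-divisible for $n>r$. This group is an extension of $K_n^M(k)$ by $I^{n+1}$, where $I$ is the fundamental ideal of the Witt ring (\cite{MorelI}, and \cite{Carlier} in characteristic $2$). The group $K_n^M(k)$ is $p$-divisible since $\Omega^n_k=0$, and it has no $p$-torsion by \cite{Izhboldin}. If $p$ is odd, $I^{n+1}$ is a $2$-primary torsion group. If $p=2$, it is zero by \cite{Milnor}.
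\end{proof}

We write $H\in\C$ for the completion of $H\Z$. Every base is essentially smooth over $\F_p$, so the pullback of $H$ to a base represents its $p$-adic motivic cohomology (\cite[\S\S4.2--4.3 and Appendix A]{Hoyois}).

\subsection{Graded complexes}

Let $\D$ be the category of $\Z$-graded $p$-complete complexes of $\Z_p$-modules, with the graded tensor product. We call this grading the \emph{weight}; it does not contribute to the signs in the symmetry. Let $\Z_p\langle w\rangle$ be $\Z_p$ placed in weight $w$ and degree $0$. Degrees are homological.

\begin{lemma}\label{lem:c}
There is a colimit-preserving symmetric monoidal functor $c\colon\D\to\C$ such that $c\Z_p\langle w\rangle\simeq S^{2w,w}$. Its right adjoint $u$ is conservative, preserves colimits, and satisfies the projection formula
\[u(E)\otimes M\simeq u(E\wedge cM).\]
\end{lemma}

\begin{proof}
Let $\mathcal P\subset\C$ be the full subcategory of finite sums of spheres $S^{2w,w}$. For $i\geq 0$, Corollary~\ref{cor:stems} gives
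\[\pi_i\Map(S^{2v,v},S^{2w,w})\cong\Ext^{-i,2(v-w)},\]
which is $\Z_p$ if $i=0$ and $v=w$ and is zero otherwise. So $\mathcal P$ is an ordinary additive symmetric monoidal category. The transposition on $S^{2,1}\wedge S^{2,1}$ is the class $\langle-1\rangle$, whose image in $\pi_{0,0}\one=\Z_p$ is its rank $1$. It follows that $\mathcal P$ is the symmetric monoidal category of finitely generated free graded $\Z_p$-modules.

The category of graded complexes is obtained from $\mathcal P$ by freely adjoining sifted colimits and stabilizing. Thus the inclusion of $\mathcal P$ extends to a colimit-preserving symmetric monoidal functor on graded complexes (\cite[\S\S1.3.3 and 4.8]{HA}). As $\C$ is $p$-complete, this functor factors through $\D$.

By adjunction, $\pi_iu(E)_w=\pi_{2w+i,w}E$, so $u$ is conservative. It preserves colimits because the objects $S^{2w,w}/p$ are compact. The projection formula holds for the invertible objects $\Z_p\langle w\rangle$, and hence for all $M$.
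\end{proof}

By~\eqref{eqn:GL} we have $u(H)\simeq\Z_p\langle 0\rangle$. Consequently, for every $M\in\D$ the composite
\begin{equation}\label{eqn:retraction}
M\to u(cM)\to u(H\wedge cM)
\end{equation}
is an equivalence.

\subsection{The algebra of a base}

Let $f\colon S\to\Spec\F_p$ be a base, and let $f_*$ be the right adjoint of $f^*\colon\C\to\C(S)$. As in Lemma~\ref{lem:c}, the functor $f_*$ is conservative, preserves colimits, and satisfies the projection formula. Put $R_S=f_*\one$. These three properties imply, by \cite[Proposition 5.29]{MNN}, that
\[\C(S)\simeq\Mod_{R_S}(\C)\]
as symmetric monoidal categories under $\C$. For $E\in\C$ we have $\pi_{**}(E\wedge R_S)\cong\pi_{**}f^*E$.

Define a commutative algebra in $\D$ by
\[A_S=u(H\wedge R_S).\]
It is zero in positive weights, $\Z_p$ in weight $0$, and $\RG(S,\Z(n))^\wedge_p[2n]$ in weight $-n$. For a field $k$, its part of weight $-n$ is $K_n(k)[n]$. The objects of $\D$ whose part of weight $-n$ lies in degree $n$ for all $n$ form the heart of a $t$-structure compatible with the tensor product. So the commutative algebra $A_k$ carries no more information than the graded ring $K_*(k)$.

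\begin{definition}
A base $S$ is \emph{split} if $cA_S\simeq R_S$ as commutative algebras in $\C$. Equivalently, there is an equivalence~\eqref{eqn:split} under $\C$.
\end{definition}

\section{Weights}

We say that $E\in\C$ has \emph{weights $\geq w$} if $u(E)_v=0$ for all $v<w$. Let $F$ be the fiber of the unit $\one\to H$. Then $u(F)$ is the part of $u(\one)$ of positive weight, so $F$ has weights $\geq p-1$.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item The objects of weights $\geq w$ form the localizing subcategory of $\C$ generated by the spheres $S^{2v,v}$ with $v\geq w$.
\item If $E$ has weights $\geq w$ and $E'$ has weights $\geq w'$, then $E\wedge E'$ has weights $\geq w+w'$.
\item If $E$ has weights $\geq w$ for some $w$ and $H\wedge E=0$, then $E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects of weights $\geq w$ form a localizing subcategory since $u$ preserves colimits. It contains the given spheres by Corollary~\ref{cor:stems}. Conversely, suppose that $E_w$ has weights $\geq w$, and let $M\in\D$ be the part of $u(E_w)$ of weight $w$. Since $u(cM)\simeq u(\one)\otimes M$, the cofiber $E_{w+1}$ of $cM\to E_w$ has weights $\geq w+1$. Repeating this step gives a sequence $E_w\to E_{w+1}\to\dotsb$. Its colimit is killed by $u$ and hence is zero. So $E_w$ is the colimit of the fibers of the maps $E_w\to E_v$. These fibers are iterated extensions of objects $cM'$ with $M'$ concentrated in a single weight $\geq w$. This proves (1), and (2) follows.

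For (3), the hypothesis says that $E\simeq F\wedge E$. By (2), $E$ then has weights $\geq w+1$. By induction $u(E)=0$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $S$ has finite rank $r$, then $R_S$ has weights $\geq -r$.
\end{lemma}

\begin{proof}
For fields this is Corollary~\ref{cor:stems}. Let $S$ be smooth over a perfect field. By purity, the coniveau spectral sequence computes $\pi_{*,w}(\one/p)$ over $S$ from the groups $\pi_{*,w+j}(\one/p)$ over the residue fields at points of codimension $j$, for $0\leq j\leq r$. Such a field has rank $r-j$, so these groups vanish if $w<-r$. Thus $u(R_S)_w$ is zero mod $p$, and it is zero by completeness.
\end{proof}

The unit of $H$ induces a map of commutative algebras $\rho\colon u(R_S)\to A_S$, with fiber $u(F\wedge R_S)$. By Lemmas~\ref{lem:weights} and~\ref{lem:bounded},
\begin{equation}\label{eqn:range}
\rho\text{ is an equivalence in weights }<p-1-r.
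\end{equation}
For a commutative algebra $B$ in $\D$, let $\bar B$ denote its part of negative weight. This is a nonunital commutative algebra.

\begin{lemma}\label{lem:criterion}
Let $S$ be a base of finite rank. If the map of nonunital commutative algebras $\bar\rho\colon\overline{u(R_S)}\to\bar A_S$ has a section, then $S$ is split.
\end{lemma}

\begin{proof}
The algebra $A_S$ is obtained from $\bar A_S$ by adjoining a unit. So a section of $\bar\rho$ extends to a section $\sigma\colon A_S\to u(R_S)$ of $\rho$. Let $\varphi\colon cA_S\to R_S$ be the adjoint map of commutative algebras. Under the equivalence~\eqref{eqn:retraction}, the map $u(H\wedge\varphi)$ becomes $\rho\sigma\simeq\mathrm{id}$. Hence $H\wedge\varphi$ is an equivalence. If $r$ is the rank of $S$, then $R_S$ and $H\wedge R_S$ have weights $\geq-r$, and therefore so does $cA_S$. Now apply Lemma~\ref{lem:weights}\,(3) to the cofiber of $\varphi$.
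\end{proof}

\section{The splitting theorems}

\begin{theorem}\label{thm:varieties}
Every base of rank less than $p$ is split.
\end{theorem}

\begin{proof}
By~\eqref{eqn:range}, $\bar\rho$ is an equivalence, so Lemma~\ref{lem:criterion} applies.
\end{proof}

In the rest of this section $k$ is a field of characteristic $p$. We write $R$, $A$, and $K_n$ for $R_k$, $A_k$, and $K_n(k)$. For $n\geq 1$, let $N_n$ be the fiber of $\rho$ in weight $-n$.

\begin{lemma}\label{lem:fiber}
If $k$ has rank $r\leq 2p-2$, then $N_n\simeq(K_{n+p-1}/p)[n+p-2]$ for all $n\geq 1$. In particular, $N_n=0$ for $n\geq p$.
\end{lemma}

\begin{proof}
Let $M$ be the part of $u(F)$ of weight $p-1$. It is a copy of $\Z/p$ in degree $-1$. The map $u(cM)\to u(F)$ is an equivalence in weight $p-1$, and both sides vanish in all other weights below $2p-2$. So the cofiber of $cM\to F$ has weights $\geq 2p-2$, and its smash product with $R$ has weights $\geq 0$. For $n\geq1$ we obtain
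\[N_n=u(F\wedge R)_{-n}\simeq u(cM\wedge R)_{-n}\simeq\bigl(u(R)_{-n-p+1}/p\bigr)[-1].\]
Since $-n-p+1\leq -p<p-1-r$, we may replace $u(R)$ by $A$ in the last term, by~\eqref{eqn:range}. This gives the formula. If $n\geq p$, then $n+p-1>r$ and $K_{n+p-1}=0$.
\end{proof}

Let $Q$ be the functor of derived indecomposables on nonunital commutative algebras in $\D$. It is left adjoint to the functor that gives an object the zero multiplication, and it sends the free algebra on $Z$ to $Z$.

\begin{lemma}\label{lem:indecomposables}
Let $1\leq n<p$, and let $V$ be an $\F_p$-vector space. Then $[Q(\bar A)_{-n},V[m]]=0$ for all $m\geq 2n$.
\end{lemma}

\begin{proof}
Compute $Q(\bar A)$ by the operadic bar construction, and filter it by the number of tensor factors $\bar A$. The graded pieces are
\[(T_j\otimes\bar A^{\otimes j})_{h\Sigma_j},\qquad j\geq 1,\]
where $T_j$ is the term of arity $j$ in the bar construction of the commutative operad. The homology of $T_j$ is free of rank $(j-1)!$ and concentrated in degree $j-1$ (see \cite{Fresse}).

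Only the pieces with $j\leq n$ contribute in weight $-n$. In that weight $\bar A^{\otimes j}$ is the completion of a free module, placed in degree $n$. As $j<p$, the order of $\Sigma_j$ is invertible. Hence the $j$th piece is a retract of a completed free module placed in degree $n+j-1\leq 2n-1$. Such an object has no nonzero maps to $V[m]$ for $m\geq 2n$, and the filtration is finite.
\end{proof}

\begin{theorem}\label{thm:fields}
Every field $k$ of characteristic $p$ with $[k:k^p]\leq p^{2p-2}$ is split.
\end{theorem}

\begin{proof}
We build $\bar A$ by attaching cells one weight at a time. Put $P_0=0$. Suppose given a map of nonunital commutative algebras $P_{n-1}\to\bar A$ that is an equivalence in weights $>-n$, and let $Z_n$ be its fiber in weight $-n$. Let $P_n$ be the pushout of
\[0\longleftarrow\operatorname{Free}(Z_n)\longrightarrow P_{n-1}.\]
The given nullhomotopy of $Z_n\to\bar A$ defines a map $P_n\to\bar A$. All these algebras lie in negative weights, so products involving the new cells have weight $<-n$. Thus $P_n$ agrees with $P_{n-1}$ in weights $>-n$, and in weight $-n$ it is the cofiber of $Z_n\to(P_{n-1})_{-n}$. It follows that $P_n\to\bar A$ is an equivalence in weights $\geq -n$, and that $\bar A$ is the colimit of the $P_n$. Since $Q$ preserves colimits, we have
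\[Q(\bar A)_{-n}\simeq Z_n[1].\]

We now lift the maps $P_n\to\bar A$ along $\bar\rho$ by induction. A lift on $P_{n-1}$ determines a map $Z_n\to N_n$, and it extends to a lift on $P_n$ if this map is nullhomotopic. By Lemma~\ref{lem:fiber}, the obstruction lies in
\[[Z_n,N_n]\cong\bigl[Q(\bar A)_{-n},(K_{n+p-1}/p)[n+p-1]\bigr].\]
If $n\geq p$, the target is zero. If $n<p$, then $n+p-1\geq 2n$, and the group vanishes by Lemma~\ref{lem:indecomposables}. In the colimit we get a section of $\bar\rho$, and Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

\section{Bases that are not split}

\subsection{Projective space}

\begin{proposition}\label{prop:projective}
The base $S=\PP^p_{\F_p}$ is not split. In fact, the underlying object of $R_S$ is not in the essential image of $c$.
\end{proposition}

\begin{proof}
Suppose that $R_S\simeq cM$. By~\eqref{eqn:retraction}, $\rho$ is then surjective on homotopy groups. So the hyperplane class $h\in H^{2,1}(S)$ comes from a class $y\in\pi_{-2,-1}R_S$. By the projective bundle formula and Theorem~\ref{thm:BH}\,(3), the image of $y$ in $\MGL^{2,1}(S)$ has the form
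\[g(x)=\sum_{i=1}^p g_ix^i,\qquad g_i\in L_{i-1}\otimes\Z_p,\]
where $x$ is the first Chern class of $\mathcal O(1)$.

Consider the image of $y$ in the $(H\wedge\MGL)$-cohomology of $S$, which is $\Z_p[b_1,b_2,\dotsc][h]/(h^{p+1})$. There we have $g(x)=h$ and $x=h+\sum_{n\geq 1}b_nh^{n+1}$. So the Hurewicz image of $g_p$ is congruent to $-b_{p-1}$ modulo decomposables. But by Lazard's theorem, the Hurewicz image of every element of $L_{p-1}$ is divisible by $p$ modulo decomposables (see \cite[\S6.1]{Hoyois}). This is a contradiction.
\end{proof}

\subsection{Fields of characteristic two}

Let $k$ be a field of characteristic $2$, possibly of infinite rank. Let $W(k)$ be the Witt ring of symmetric bilinear forms, $I$ its fundamental ideal, and $k_*=\bigoplus_nK_n^M(k)/2$. The elements $\pf a=1+\langle a\rangle$ generate $I$ and satisfy
\begin{equation}\label{eqn:pfister}
\pf{ab}=\pf a+\pf b+\pf a\pf b,\qquad \pf a^2=0,\qquad \pf a\pf{1+a}=0\quad(a\neq 1).
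\end{equation}
Kato proved that $\{a\}\mapsto\pf a$ induces an isomorphism of graded rings $k_*\cong\bigoplus_nI^n/I^{n+1}$ (\cite{Kato}). We use it to identify the two sides.

\begin{proposition}\label{prop:witt}
If $[k:k^2]\geq 8$, the rings $W(k)$ and $k_*$ are not isomorphic.
\end{proposition}

\begin{proof}
Suppose that $\theta\colon k_*\to W(k)$ is a ring isomorphism. The nilradicals of the two rings are $k_{\geq1}$ and $I$, so $\theta(k_{\geq n})=I^n$ for all $n$. Thus $\theta$ induces a graded automorphism of $k_*$. After precomposing $\theta$ with the inverse of this automorphism, we may assume that it is the identity. For $a\in k^\times$, let $q(a)\in k_2$ be the class of $\theta\{a\}-\pf a\in I^2$.

The additivity of $\theta$ and~\eqref{eqn:pfister} give
\begin{equation}\label{eqn:quadratic}
q(ab)=q(a)+q(b)+\{a,b\}.
\end{equation}
Let $a\neq 0,1$, and put $b=1+a$. Both $\theta\{a\}\cdot\theta\{b\}$ and $\pf a\pf b$ are zero. Comparing them modulo $I^4$ gives
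\begin{equation}\label{eqn:steinberg}
\{a\}\,q(b)=\{b\}\,q(a)\quad\text{in }k_3.
\end{equation}

For $t\in k^\times$, put $\omega(t)=\dlog t\wedge\dlog q(t)\in\Omega^3_k$. We claim that $\omega$ is identically zero. Clearly $\omega(1)=0$. With $a$ and $b$ as above, we have $\dlog b=g\dlog a$, where $g=a/(1+a)$. By~\eqref{eqn:steinberg},
\[\omega(b)=g\dlog a\wedge\dlog q(b)=g\dlog b\wedge\dlog q(a)=g^2\omega(a).\]
The forms $\omega(a)$ and $\omega(b)$ are logarithmic, so they are closed and fixed by the Cartier operator $C$. Since $C(g^2\omega)=gC(\omega)$ for every closed form $\omega$, we get
\[g^2\omega(a)=\omega(b)=C\omega(b)=g\,\omega(a).\]
As $g\neq 0,1$, this proves the claim.

Now let $a_1,a_2,a_3\in k^\times$, and put $e_i=\dlog a_i$ and $q_i=\dlog q(a_i)$. For $J\subset\{1,2,3\}$, equation~\eqref{eqn:quadratic} gives
\[0=\omega\Bigl(\prod_{i\in J}a_i\Bigr)=\Bigl(\sum_{i\in J}e_i\Bigr)\wedge\Bigl(\sum_{j\in J}q_j+\sum_{\substack{j,l\in J\\ j<l}}e_j\wedge e_l\Bigr).\]
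Sum these equations over all $J$. Each term $e_i\wedge q_j$ occurs two or four times, while $e_1\wedge e_2\wedge e_3$ occurs three times. Therefore $e_1\wedge e_2\wedge e_3=0$. Since the $a_i$ were arbitrary, $\Omega^3_k=0$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm:two}
For a field $k$ of characteristic $2$, the following are equivalent:
\begin{enumerate}
\item $[k:k^2]\leq 4$;
\item $k$ is split;
\item $\C(k)$ and $\Mod_{cA_k}(\C)$ are equivalent as symmetric monoidal categories;
\item the rings $W(k)$ and $k_*$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:fields} shows that (1) implies (2), which clearly implies (3). Proposition~\ref{prop:witt} shows that (4) implies (1). To deduce (4) from (3), we compute the endomorphism rings of the two units.

By Morel's theorem (\cite{Morel}), the uncompleted sphere over $k$ has $\pi_{0,0}=GW(k)$ and $\pi_{-1,0}=0$. Additively $GW(k)=\Z\oplus I$, and $2I=0$. Hence the endomorphism ring of the unit of $\C(k)$ is $\Z_2\oplus I$. Its reduction mod $2$ is $GW(k)/2$. This is $W(k)$, because the hyperbolic plane has class $\langle 1\rangle+\langle-1\rangle=2$.

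The endomorphism ring of the unit of $\Mod_{cA_k}(\C)$ is $\pi_0$ of the part of weight $0$ of $u(cA_k)\simeq u(\one)\otimes A_k$. That part is the completed sum of the complexes $u(\one)_n\otimes K_n(k)[n]$ for $n\geq 0$. By \S\ref{sub:inputs}, these complexes are connective, and the ring in question is
\[\Z_2\oplus\bigoplus_{n\geq 1}\alpha_1^n\cdot k_n.\]
Its reduction mod $2$ is $k_*$.
\end{proof}

\begin{remark}
For odd $p$ and a field of rank $2p-1$, the proof of Theorem~\ref{thm:fields} meets a possible obstruction in weight $-p$, with values in $K^M_{2p-1}(k)/p$. We have not determined whether it vanishes.
\end{remark}

\section{Applications}

\subsection{Cellular cohomology theories}

For $E\in\C$, the graded complex $u(E\wedge R_S)$ computes the $E$-cohomology of $S$.

\begin{corollary}\label{cor:kunneth}
Let $S$ be a field of rank at most $2p-2$, or a base of rank less than $p$. For every commutative algebra $E$ in $\C$, there is an equivalence of graded commutative $\Z_p$-algebras
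\[u(E\wedge R_S)\simeq u(E)\otimes A_S,\]
natural in $E$.
\end{corollary}

\begin{proof}
Choose an equivalence $R_S\simeq cA_S$ and apply the projection formula of Lemma~\ref{lem:c}.
\end{proof}

\begin{corollary}
For $S$ as in Corollary~\ref{cor:kunneth}, the algebraic $K$-theory spectrum $\mathrm K(S)$ satisfies
\[\mathrm K(S)^\wedge_p\simeq\bigoplus_{n\geq 0}\RG(S,\Z(n))^\wedge_p[2n]\]
as an $\mathbb E_\infty$-ring. In particular, if $[k:k^p]\leq p^{2p-2}$, then $\mathrm K(k)^\wedge_p$ is the $\mathbb E_\infty$-ring associated with the graded ring $K_*(k)$ with zero differential.
\end{corollary}

\begin{proof}
The spectrum $\KGL$ is cellular (\cite{DuI}), is a commutative algebra (\cite{RSO}), and is stable under base change. By Quillen's computation of the $K$-theory of $\F_p$ (\cite{Quillen}), $u(\KGL)$ is the discrete graded ring $\Z_p[\beta^{\pm1}]$, with $\beta$ of weight $1$. The part of weight $0$ of $\Z_p[\beta^{\pm1}]\otimes A_S$ is $A_S$ with its weights forgotten. The part of weight $0$ of $u(\KGL\wedge R_S)$ is $\mathrm K(S)^\wedge_p$, since $S$ is regular.
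\end{proof}

\subsection{Comparison of different fields}

\begin{corollary}
Let $k$ and $k'$ be fields of characteristic $p$ and of rank at most $2p-2$. Then $\C(k)$ and $\C(k')$ are equivalent as symmetric monoidal categories under $\C$ if and only if the graded rings $K_*(k)$ and $K_*(k')$ are isomorphic.
\end{corollary}

\begin{proof}
An equivalence under $\C$ identifies $R_k$ with $R_{k'}$, and hence $A_k$ with $A_{k'}$. The converse follows from Theorem~\ref{thm:fields}.
\end{proof}

\begin{example}
If $[k:k^p]=p$, then $K_*(k)$ is the square-zero extension of $\Z_p$ by a completed free module. So $\C(k)$ depends only on the dimension of $k^\times/k^{\times p}$ over $\F_p$. All global fields of characteristic $p$ therefore have the same $p$-complete cellular category, and the same is true of all local fields of characteristic $p$.
\end{example}

\begin{thebibliography}{MNN17}

\bibitem[ABM21]{ABM} B.~Antieau, B.~Bhatt, and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021).

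\bibitem[BBX25]{BBX} T.~Bachmann, R.~Burklund, and Z.~Xu, \emph{Motivic stable stems and Galois approximations of cellular categories}, preprint, 2025.

\bibitem[BH26]{BH} T.~Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, preprint, 2026, arXiv:2611.02320.

\bibitem[BK86]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[Car23]{Carlier} R.~Carlier, \emph{Milnor--Witt $K$-theory of fields}, preprint, 2023.

\bibitem[DI87]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[DuI05]{DuI} D.~Dugger and D.~C. Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem[Fre04]{Fresse} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004).

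\bibitem[GL00]{GL} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. \textbf{139} (2000).

\bibitem[GWX21]{GWX} B.~Gheorghe, G.~Wang, and Z.~Xu, \emph{The special fiber of the motivic deformation of the stable homotopy category is algebraic}, Acta Math. \textbf{226} (2021).

\bibitem[Hoy15]{Hoyois} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015), arXiv:1210.7182.

\bibitem[Izh91]{Izhboldin} O.~Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. \textbf{4} (1991).

\bibitem[Kat82]{Kato} K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. \textbf{66} (1982).

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MNN17]{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

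\bibitem[Mil71]{Milnor} J.~Milnor, \emph{Symmetric inner products in characteristic $2$}, Prospects in Mathematics, Ann. of Math. Studies \textbf{70}, 1971.

\bibitem[Mor04]{MorelI} F.~Morel, \emph{Sur les puissances de l'id\'eal fondamental de l'anneau de Witt}, Comment. Math. Helv. \textbf{79} (2004).

\bibitem[Mor12]{Morel} F.~Morel, \emph{$\mathbf A^1$-algebraic topology over a field}, Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem[Qui72]{Quillen} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972).

\bibitem[Rav86]{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[RS\O10]{RSO} O.~R\"ondigs, M.~Spitzweck, and P.~A. {\O}stv{\ae}r, \emph{Motivic strict ring models for $K$-theory}, Proc. Amer. Math. Soc. \textbf{138} (2010).

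\end{thebibliography}

\end{document}
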